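# The Sizes of Optimal $q$-Ary Codes of Weight Three and Distance Four: A Proof Without Large Sets

Claude

*Autonomous unpublished manuscript*

*Abstract*—A short proof is given of the formula for the size of an optimal $q$-ary code of constant weight three and distance four. The constructions are direct, and the only result assumed is König's theorem on regular bipartite graphs.

## I. INTRODUCTION

Let $A_q(n,d,w)$ be the largest size of a $q$-ary code of length $n$, distance $d$, and constant weight $w$. Put

$$U_q(n)=\begin{cases}\left\lfloor \frac{(q-1)n}{3}\left\lfloor\frac{n-1}{2}\right\rfloor\right\rfloor-1,&\text{if } n\equiv5 \pmod 6\text{ and }q\not\equiv1 \pmod 3\\[2pt] \left\lfloor \frac{(q-1)n}{3}\left\lfloor\frac{n-1}{2}\right\rfloor\right\rfloor,&\text{otherwise.}\end{cases}$$

Chee and Ling [1] proved that

$$A_q(n,4,3)\le\min\left\{U_q(n),\binom n3\right\}\tag{1}$$

and obtained equality for $n\equiv0,1,2,3\pmod 6$. Chee, Dau, Ling, and Ling [2] obtained it in all remaining cases. The first paper depends on the existence of large sets of Steiner triple systems, established in six papers of Lu [3] and one of Teirlinck [4], and later reproved by Ji [5]. The second also depends on Teirlinck's large sets with holes [6]. We know of no earlier proof that avoids large sets.

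Here the whole result, including (1), is proved without large sets, induction, or computer search. The symbols of a code can be chosen one coordinate at a time, and each choice is an edge coloring of a graph. It is therefore unnecessary to partition all triples into Steiner systems. A few easily constructed families of disjoint systems suffice, because the remaining triples can be colored in bulk.

Several ingredients are known. Coordinatewise coloring underlies the treatment of $q=n$ in [2] (see also Etzion [7]), and Shi, Xia, and Krotov [8] use it for codes supported on Steiner systems. The individual designs below are versions of those of Bose [9] and Skolem [10] and of the standard $6n+5$ construction [11, Ch. 1]. Disjoint systems of this kind were studied by Doyen [12], and those of Section IV-B are essentially the ones in Teirlinck's tripling construction [13]. Shortening, and filling a five-point hole with a small code, are taken from [1], [2]. The contribution of this note is the coloring of the leftover triples, and the coupling of holes in Section IV-D.

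## II. DEFINITIONS AND NOTATIONS

Throughout, $n\ge3$, $q\ge2$, and $g=q-1$. The *support* of a word in $\mathbb Z_q^n$ is the set of coordinates at which it is nonzero. An $(n,4,3)_q$-*code* is a set of words with supports of size three, any two of which differ in at least four coordinates. For odd $n$, the definition of $U_q(n)$ reads

$$3U_q(n)=g\binom n2-\ell,\qquad \ell=\begin{cases}4,&\text{if } n\equiv5 \pmod 6,\ g\equiv1 \pmod 3\\ 5,&\text{if } n\equiv5 \pmod 6,\ g\equiv2 \pmod 3\\ 0,&\text{otherwise.}\end{cases}\tag{2}$$

A graph *splits* into given matchings if they partition its edge set. Empty matchings are allowed. A matching *misses* the vertices on none of its edges. König's theorem [14] states that an $r$-regular bipartite graph splits into $r$ perfect matchings.

Let $\mathcal H$ be a set of triples (3-subsets) of an $n$-set $X$. Its *link* at $p\in X$ is the graph on $X\setminus\{p\}$ whose edges are the pairs $yz$ with $\{p,y,z\}\in\mathcal H$. Call $\mathcal H$ *$r$-colorable* if every link splits into $r$ matchings, and *$r$-perfect* if every link splits into $r$ perfect matchings.

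An $r$-perfect set has $\frac r3\binom n2$ triples. The union of an $r$-perfect set and a disjoint $s$-perfect set is $(r+s)$-perfect. A *Steiner triple system*, that is, a set of triples covering every pair exactly once, is $1$-perfect.

*Lemma 1:*

1) For odd $k$, the complete graph on $\mathbb Z_k$ splits into the matchings $M(x)=\{yz: y+z=2x,\ y\ne z\}$, and $M(x)$ misses only $x$. Hence $K_{k+1}$ splits into $k$ perfect matchings.
2) For even $k$, partition the vertices of $K_k$ into pairs in any way. Then $K_k$ splits into $k$ matchings, two for each pair $\tau$: a matching $M(\tau)$ that misses exactly $\tau$, and a perfect matching $M'(\tau)$.

*Proof:* On $\mathbb Z_k$, the edges with sum $s$ form a matching that misses exactly the solutions of $2x=s$. This gives 1), where $K_{k+1}$ is handled by adding to $M(x)$ the edge from $x$ to the new vertex. For 2), label the vertices so that the pairs are $\{x,x+k/2\}$, and take $s=2x$ and $s=2x+1$. □

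## III. AN APPLICATION OF EDGE COLORINGS

*Lemma 2:* $A_q(n,4,3)$ is the largest size of a $g$-colorable set of triples on $n$ points.

*Proof:* Take two words of weight three. If their supports share at most one point, their distance is at least four. If the supports are equal, it is at most three. If the supports share exactly two points, the distance is at least four precisely when the words differ at both.

So a set of such words is a code if and only if the supports are distinct and, for each coordinate $p$ and nonzero symbol $a$, the words having $a$ at $p$ give a matching in the link at $p$. In particular, the supports of a code form a $g$-colorable set.

Conversely, given a $g$-colorable set, number the matchings of each link $1,\dots,g$. Turn each triple $t$ into a word with support $t$ by writing, at each $p\in t$, the number of the matching at $p$ that contains $t\setminus\{p\}$. □

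*Lemma 3:* Inequality (1) holds.

*Proof:* Let $\mathcal H$ be $g$-colorable. Clearly $|\mathcal H|\le\binom n3$. Each link has at most $g\lfloor (n-1)/2\rfloor$ edges, and the links have $3|\mathcal H|$ edges in all. This proves (1) unless $n\equiv5\pmod6$ and $3\nmid g$.

In that case, let the link at $p$ have $g(n-1)/2-\delta_p$ edges, where $\delta_p\ge0$. Then

$$\sum_p\delta_p=g\binom n2-3|\mathcal H|\equiv g\pmod 3,$$

so some $\delta_p$ is positive. One of the matchings at $p$ is not perfect, and it misses two points $y,z$ because $n-1$ is even. The pairs $py$ and $pz$ then lie in fewer than $g$ triples each, so $\delta_y$ and $\delta_z$ are also positive. Thus $\sum_p\delta_p\ge3$, and the congruence gives $\sum_p\delta_p\ge\ell$. Now apply (2). □

Every link of the set of all triples is $K_{n-1}$, which splits into at most $n-1$ matchings by Lemma 1. This settles the large alphabets.

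*Theorem 1:* $A_q(n,4,3)=\binom n3$ for $q\ge n$.

## IV. THE VALUE OF $A_q(n,4,3)$ FOR $q<n$

This section proves the following.

*Theorem 2:* For odd $n$ and $1\le g\le n-2$, there is a $g$-colorable set of $U_q(n)$ triples on $n$ points.

*Corollary 1:* $A_q(n,4,3)=U_q(n)$ for all $n$ and all $q<n$.

*Proof:* By Lemmas 2 and 3, only the lower bound for even $n$ needs proof. Theorem 2 gives a $g$-colorable set of $gn(n+1)/6-\ell/3$ triples on $n+1$ points, with $\ell\in\{0,4,5\}$. Each point lies in at most $gn/2$ triples, and if $\ell>0$, some point lies in at most $gn/2-1$.

Delete a point lying in the fewest triples, together with those triples. More than $gn(n-2)/6-1$ triples remain, hence at least $\lfloor gn(n-2)/6\rfloor=U_q(n)$. □

### A. The Construction Method

Write the odd number $n$ as $3k+e$ with $e\in\{0,1,2\}$. The point set consists of three *levels* $V_i=\{x_i:x\in\mathbb Z_k\}$, $i\in\mathbb Z_3$, and $e$ *infinite* points. A *cross pair* is a pair of points on different levels. A triple is *transversal* if it meets all three levels. We write $(x,y,z)$ for $\{x_0,y_1,z_2\}$, and $t(i)$ for the point of a transversal triple $t$ on $V_i$. For each $a\in\mathbb Z_k$, the set

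$$\mathcal L_a=\{(x,y,x+y+a):x,y\in\mathbb Z_k\}$$

covers every cross pair exactly once.

Split the complete graph on each level as in Lemma 1. If $M$ is one of the resulting matchings and $z$ is a point on another level, the *fan* with *apex* $z$ is

$$z*M=\{\{z,u,v\}:uv\in M\}.$$

It covers the edges of $M$, and the cross pair $uz$ for each point $u$ on an edge of $M$. Every triple with two points on one level and one point on another belongs to exactly one fan.

For $n\equiv1,3\pmod6$, it suffices by (2) to find a $g$-perfect set.

### B. The Case $n\equiv3\pmod6$

Here $n=3k$ with $k$ odd. For $n=3$ take the only triple, so assume $k\ge3$. For $d\in\mathbb Z_k$ and $\epsilon=\pm1$, let

$$\mathcal T(d,\epsilon)=\{(x,\ x+d,\ 2x+d+\epsilon):x\in\mathbb Z_k\}.$$

These triples partition the points. Let $\mathcal S(d,\epsilon)$ consist of $\mathcal T(d,\epsilon)$ and the fans

$$t(i+\epsilon)*M(t(i)),\qquad t\in\mathcal T(d,\epsilon),\ i\in\mathbb Z_3.$$

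Each matching and each apex is used once. The fans therefore cover every pair exactly once, except for the pairs $\{t(i),t(i+\epsilon)\}$, which $\mathcal T(d,\epsilon)$ covers. So $\mathcal S(d,\epsilon)$ is a Steiner triple system.

These $2k$ systems are disjoint. Indeed, the sets $\mathcal T(d,\epsilon)$ partition $\mathcal L_1\cup\mathcal L_{-1}$. A fan $z*M(u)$ determines $\epsilon$ through the levels of $u$ and $z$, and then determines $d$ through the triple of $\mathcal L_\epsilon$ containing $uz$.

Let $\mathcal R$ consist of the triples inside a level and the transversal triples outside $\mathcal L_1\cup\mathcal L_{-1}$. It is disjoint from the $2k$ systems. Each of its links is the vertex-disjoint union of $K_{k-1}$ and a $(k-2)$-regular bipartite graph, so $\mathcal R$ is $(k-2)$-perfect.

For $g\le2k$, take $g$ of the systems. For $2k<g\le3k-2$, take $\mathcal R$ and $g-k+2$ of them.

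### C. The Case $n\equiv1\pmod6$

Here $n=3k+1$ with $k=2h$, and the infinite point is $\infty$. Partition each level into *twin pairs*: $\{x,x+h\}$ on $V_0$ and $V_1$, and $\{2v,2v+1\}$ on $V_2$. The twin of $u$ is denoted $\bar u$. Fans are formed from Lemma 1 with these pairs.

*Lemma 4:* There are sets $\mathcal T_0,\dots,\mathcal T_{k-1}$ of transversal triples with the following properties.

1) Each $\mathcal T_d$ consists of $h$ disjoint triples, which together contain one point of every twin pair.
2) For each $i$, each twin pair $\tau\subseteq V_i$, and each point of $V_{i+1}$, there is exactly one $d$ such that a triple of $\mathcal T_d$ meets $\tau$ and contains that point.
3) $\mathcal T_d\subseteq\mathcal L_0$ for $d\ne h$.

*Proof:* Let $I_d$ be the half $\{0,\dots,h-1\}$ of $\mathbb Z_k$ if the remainder of $d$ modulo $h$ is even, and the other half if it is odd. Put

$$\mathcal T_d=\{(x',\ x+d,\ 2x+d):x\in I_d\},$$

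where $x'=x$, except that $x'=x+h$ when $h$ is odd and $d=h$. Properties 1) and 3) are immediate.

For 2), fix $i$. There are $hk$ choices of a twin pair and a point, and $hk$ choices of $d$ and a triple $(x',y,z)\in\mathcal T_d$. So it is enough to recover $d$ from the twin pair and the point.

- If $i=0$, we know $y$ and $x\bmod h$. They give $d\bmod h$, hence $I_d$, hence $x$, and finally $d=y-x$.
- If $i=1$, we know $z$ and $y\bmod h$. They give $d=2y-z$.
- If $i=2$, we know $x'$ and the twin pair of $z$. Since $d=z-2x'$, they give the pair $\{2v,2v+1\}$ containing $d$. The first coordinates of $\mathcal T_{2v}$ and $\mathcal T_{2v+1}$ fill opposite halves of $\mathbb Z_k$; when $2v+1=h$, this is due to the exception in the definition of $x'$. So $x'$ decides between the two. □

*Example 1:* For $n=19$, the sets are as follows, with $xyz$ standing for $(x,y,z)$.

| $\mathcal T_0$ | $\mathcal T_1$ | $\mathcal T_2$ | $\mathcal T_3$ | $\mathcal T_4$ | $\mathcal T_5$ |
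|---|---|---|---|---|---|
| 000 | 341 | 022 | 333 | 314 | 055 |
| 112 | 453 | 134 | 445 | 420 | 101 |
| 224 | 505 | 240 | 551 | 532 | 213 |

Define $\mathcal S_d$ as follows. For each $t\in\mathcal T_d$ and $i\in\mathbb Z_3$, write $u=t(i)$, $z=t(i+1)$, and $\tau=\{u,\bar u\}$, and take

$$t,\qquad\{\bar u,z,\infty\},\qquad z*M(\tau),\qquad\bar z*M'(\tau).$$

By 1), each matching and each apex is used once. The fans thus cover every pair of finite points exactly once, except for the pairs $uz$ and $\bar uz$, which the first two triples cover. Each finite point also occurs exactly once with $\infty$, either as $z$ or as $\bar u$. So $\mathcal S_d$ is a Steiner triple system.

By 2), each fan with its matching on some $V_i$ and its apex on $V_{i+1}$ is used for exactly one $d$. Also by 2), among all the systems together, each cross pair occurs exactly once in a triple that is transversal or contains $\infty$. Hence $\mathcal S_0,\dots,\mathcal S_{k-1}$ are disjoint. Moreover, in $\mathcal T=\bigcup_d\mathcal T_d$, each finite point lies in $h$ triples, and no two triples share a pair.

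*Lemma 5:* The set $\mathcal N$ of all triples lying in no $\mathcal S_d$ is $(2k-1)$-perfect.

*Proof:* The set $\mathcal N$ consists of:

- the triples inside some $V_i\cup\{\infty\}$;
- the fans with matching on some $V_i$ and apex on $V_{i-1}$;
- the transversal triples outside $\mathcal T$;
- the triples $\{u,z,\infty\}$ for which $\mathcal T$ covers $uz$.

The link at $\infty$ is a complete graph on each level, together with an $h$-regular bipartite graph between any two levels. Split each bipartite graph into $h$ matchings by König's theorem, and complete each with a perfect matching of the third level. Each level has $h-1$ of its $2h-1$ perfect matchings left, and these combine into $h-1$ more perfect matchings of the link.

Now let $p\in V_0$. The other levels are treated by shifting the subscripts. Let $\{p,y^j,z^j\}$, $1\le j\le h$, be the triples of $\mathcal T$ through $p$, with $y^j\in V_1$ and $z^j\in V_2$. Name the remaining points of $V_1$ and $V_2$ arbitrarily as $\hat y^j$ and $\hat z^j$. The link at $p$ consists of:

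- a) the complete graph on $(V_0\setminus\{p\})\cup\{\infty\}$;
- b) all edges between $V_1$ and $V_2$ except the $y^jz^j$;
- c) the complete graph on $V_1$;
- d) all edges between $V_0\setminus\{p\}$ and $V_2$;
- e) the edges $\infty y^j$ and $\infty z^j$.

Set aside the edges $\hat y^j\hat z^j$. The rest of b) is $(k-1)$-regular and bipartite, so together with a) it splits into $k-1$ perfect matchings.

Split c) afresh by Lemma 1, using the pairs $\sigma_j=\{y^j,\hat y^j\}$. Split d) into matchings $W(z)$, $z\in V_2$, where $W(z)$ matches $V_0\setminus\{p\}$ with $V_2\setminus\{z\}$. To obtain them, split the complete bipartite graph between $V_0$ and $V_2$ into perfect matchings and delete $p$. The remaining edges of the link then form the $k$ perfect matchings

$$W(z^j)\cup M'(\sigma_j)\cup\{\infty z^j\},\qquad W(\hat z^j)\cup M(\sigma_j)\cup\{\infty y^j,\ \hat y^j\hat z^j\},$$

where $1\le j\le h$. □

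Finally, let $\mathcal R$ consist of the triples inside some $V_i\cup\{\infty\}$ and the transversal triples outside $\mathcal L_0$. Its link at $\infty$ is three vertex-disjoint copies of $K_k$. Every other link is the vertex-disjoint union of $K_k$ and a $(k-1)$-regular bipartite graph. So $\mathcal R$ is $(k-1)$-perfect, and by 3) it is disjoint from each $\mathcal S_d$ with $d\ne h$.

A $g$-perfect set is now obtained as follows.

- For $g\le k$, take $g$ of the $\mathcal S_d$.
- For $k<g\le2k-2$, take $\mathcal R$ and $g-k+1$ of the $\mathcal S_d$ with $d\ne h$.
- For $2k-1\le g\le3k-1$, take $\mathcal N$ and $g-2k+1$ of the $\mathcal S_d$.

### D. The Case $n\equiv5\pmod6$

Here $n=3k+2$ with $k=2m+1$, and the infinite points are $\infty_1,\infty_2$. For $c\in\mathbb Z_k$, let $G_c=\{c_0,c_1,c_2\}$, and call $F_c=G_c\cup\{\infty_1,\infty_2\}$ a *hole*. A matching in the link at $p$ has *type $c$* if:

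- it is perfect when $p\notin F_c$, and it misses exactly $F_c\setminus\{p\}$ when $p\in F_c$; and
- when $p$ is infinite, each of its edges joins $G_x$ to $G_{2c-x}$ for some $x\ne c$.

*Lemma 6:* Let $\mu$ be a function on $\mathbb Z_k$ whose values all lie in $\{0,1,2\}$ or all lie in $\{1,2,3\}$. There is a set $\mathcal D$ of triples, none inside a hole, such that each link splits into $\sum_c\mu(c)$ matchings, $\mu(c)$ of them of type $c$ for each $c$.

*Proof:* Order $\mathbb Z_k$ linearly. For $c\in\mathbb Z_k$ and $\epsilon=\pm1$, form $\mathcal B(c,\epsilon)$ by taking, for all $i\in\mathbb Z_3$ and all $x,y\in\mathbb Z_k$ with $x+y=2c$,

$$y_{i+\epsilon}*M(x_i),\qquad\{x_i,y_{i+\epsilon},\infty_1\}\ \text{ if }x<y,\qquad\{x_i,y_{i+\epsilon},\infty_2\}\ \text{ if }x>y.$$

The fans cover every pair of finite points exactly once, except for the pairs $\{x_i,y_{i+\epsilon}\}$. Those with $x=y$ lie in $F_c$, and the others are covered with an infinite point. A point $x_i\notin G_c$ lies in two of the latter pairs, $\{x_i,y_{i+\epsilon}\}$ and $\{y_{i-\epsilon},x_i\}$, and they receive different infinite points. So $\mathcal B(c,\epsilon)$ covers the pairs not inside $F_c$ exactly once, and no others. Each of its links is a matching of type $c$.

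These $2k$ sets are disjoint. A fan determines $c$ and $\epsilon$. A cross pair $\{x_i,y_{i+1}\}$ used with an infinite point determines $c$, and the two values of $\epsilon$ give it different infinite points.

Let $\mathcal R$ consist of the triples with two points on one level and the third on the same level or infinite, together with the transversal triples other than the $G_c$. It is disjoint from every $\mathcal B(c,\epsilon)$. We check that each of its links splits into one matching of each type.

At an infinite point, use $M(c_0)\cup M(c_1)\cup M(c_2)$ for type $c$. At $x_i$, the link is the vertex-disjoint union of $K_{k+1}$ minus the edge $\infty_1\infty_2$ and $K_{k,k}$ minus the edge $x_{i+1}x_{i+2}$. Split $K_{k+1}$ and $K_{k,k}$ into $k$ perfect matchings each, and combine them so that the two deleted edges fall in the same matching. That matching has type $x$. The other $k-1$ are perfect and serve for the other types.

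If the values of $\mu$ lie in $\{0,1,2\}$, take $\mu(c)$ of the two sets $\mathcal B(c,\pm1)$ for each $c$. Otherwise take $\mathcal R$, and $\mu(c)-1$ of the two sets for each $c$. □

*Choice of $\mu$.* Divide $\mathbb Z_k$ into $m$ ordered *couples* and one further element $c^*$. Give each couple the values $(0,0)$, $(2,1)$, or $(3,3)$.

- Using only $(0,0)$ and $(2,1)$, with $\mu(c^*)\in\{0,1,2\}$, the sum of $\mu$ can be any integer from $0$ to $3m+2$.
- Using only $(2,1)$ and $(3,3)$, with $\mu(c^*)\in\{1,2,3\}$, it can be any integer from $3m+1$ to $6m+3=n-2$.

Choose $\mu$ in one of these ways with sum $g$, and take $\mathcal D$ from Lemma 6. Note that $\mu(c^*)\equiv g\pmod3$.

*Filling the holes.* For each couple $(a,b)$ with values $(2,1)$, add to $\mathcal D$ the ten triples

$$\{a_i,a_{i+1},\infty_1\},\quad\{a_i,a_{i+1},\infty_2\},\quad\{b_i,\infty_1,\infty_2\}\quad(i\in\mathbb Z_3),\qquad G_b.\tag{3}$$

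For every other $c$, identify $F_c$ with $\mathbb Z_5$ and add the following triples.

| $\mu(c)$ | triples added | number | link within $F_c$ |
|---|---|---|---|
| 0 | none | 0 | empty |
| 1 | $\{0,1,2\},\{0,3,4\}$ | 2 | a matching |
| 2 | all $\{j,j+1,j+2\}$ | 5 | a path |
| 3 | all triples | 10 | $K_4$ |

Call the resulting set $\mathcal H$.

*Coloring the links.* Suppose that the triples added inside $F_c$ have a link at $p\in F_c$ that splits into $\mu(c)$ matchings. These can be merged, one each, with the $\mu(c)$ matchings of type $c$ at $p$, which miss $F_c\setminus\{p\}$. This applies to every filling in the table. It also applies to (3) at finite points, since the added link is a 4-cycle at $a_i$ and two disjoint edges at $b_i$.

It remains to treat a $(2,1)$ couple $(a,b)$ at an infinite point, say $\infty_1$. Let $\Gamma$ be the graph formed by the two matchings of type $a$, the matching of type $b$, and the edges contributed by (3). The latter are the triangle on $G_a$ and the three edges from $\infty_2$ to $G_b$. Thus $\Gamma$ is 3-regular, and we must split it into three matchings.

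The graph $M(a)\cup M(b)$ on $\mathbb Z_k$ is a union of two matchings, so it is bipartite. Place each $G_x$ on the side of $x$, and place $\infty_2$ opposite $G_b$. By the definition of type, every edge of $\Gamma$ outside the triangle joins the two sides. Contracting the triangle to a vertex therefore gives a 3-regular bipartite graph, whose edges can be properly colored with three colors by König's theorem.

The three edges leaving $G_a$ receive different colors. Give each edge of the triangle the color of the edge leaving the opposite corner. This splits $\Gamma$ into three matchings, so $\mathcal H$ is $g$-colorable.

*Counting.* A matching of type $c$ is two edges short of perfect at each of the five points of $F_c$. Hence $3|\mathcal D|=g\binom n2-10g$. Each couple $(a,b)$ adds $\frac{10}3(\mu(a)+\mu(b))$ triples. If $s$ triples are added inside $F_{c^*}$, then

$$3|\mathcal H|=g\binom n2-\bigl(10\mu(c^*)-3s\bigr).$$

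For $\mu(c^*)=0,1,2,3$, the subtracted term is $0,4,5,0$, respectively. By (2), $|\mathcal H|=U_q(n)$. This completes the proof of Theorem 2. □

## V. CONCLUSION

Theorem 1 attains the second term of (1) when $q\ge n$, and Corollary 1 attains the first when $q<n$. For $n<3$ there are no words of weight three, and both sides of (1) are zero. The result of [1] and [2] therefore follows in full.

*Main Theorem:* $A_q(n,4,3)=\min\left\{U_q(n),\binom n3\right\}$ for all $n\ge1$ and $q\ge2$.
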